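\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\el}{\langle}
\newcommand{\er}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\oo}{\infty}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\nlra}{\nleftrightarrow}
\newcommand{\rc}{\rho_{\mathrm c}}
\newcommand{\rs}{\rho_{\mathrm s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

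\title[Sharpness for the quantum Ising model]
{A short proof of sharpness\\ for the quantum Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given that the Ising model with transverse field on $\ZZ^d$
has a sharp phase transition, at every positive temperature and in the ground
state. Correlations decay exponentially below the critical point, and the
magnetization obeys the mean-field lower bounds with exponents $\frac12$ and
$\frac13$. The work is done on a finite classical lattice, where a single
differential inequality is obtained by applying the Simon--Lieb inequality to
a random set. A spin-flip takes the place of the switching lemma, and no
space--time currents or backbones are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Random currents have been the main tool for showing that Ising ferromagnets
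have no intermediate phase. They were so used for the classical model by
Aizenman, Barsky and Fern\'andez \cite{ABF}, and later, in a shorter argument,
by Duminil-Copin and Tassion \cite{DCT}. The corresponding theorem for the
quantum model is due to Bj\"ornberg and Grimmett \cite{BG}, and the
inequalities behind it were found independently by Crawford and Ioffe
\cite{CI}. The quantum proof constructs a continuous-time counterpart of random
currents, establishes a switching lemma for it, and derives three differential
inequalities, the main one by a backbone decomposition involving three copies
of the model. These are then integrated by the method of \cite{AB}. We shall
reach the same conclusions from one inequality, which is proved on a finite
graph and can be integrated directly.

Let $d\ge1$, and let $L_n$ be the box $[-n,n]^d\subseteq\ZZ^d$ with periodic
boundary condition. We consider the Hamiltonian
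\begin{equation}\label{ham}
H=-\lambda\sum_{uv}\s^{(3)}_u\s^{(3)}_v-\delta\sum_v\s^{(1)}_v
-\g\sum_v\s^{(3)}_v
\end{equation}
on $\bigotimes_{v\in L_n}\mathbb{C}^2$, where the first sum is over the edges
of $L_n$, the $\s^{(i)}_v$ are Pauli matrices, $\lambda,\delta>0$, and
$\g\ge0$. As usual we take $\delta=1$ and write $\rho=\lambda/\delta$. (Writing
$\frac12\lambda$ for $\lambda$, as is often done, only rescales $\rho$.) For
$\beta<\oo$ and $0\le t-s\le\beta$, let
\begin{align*}
M_n^\beta(\rho,\g)&=\frac{\tr(e^{-\beta H}\s_0^{(3)})}{\tr(e^{-\beta H})},\\
\el\s_{(u,s)}\s_{(v,t)}\er_n^\beta
&=\frac{\tr(e^{-(\beta-t+s)H}\s^{(3)}_ve^{-(t-s)H}\s^{(3)}_u)}
{\tr(e^{-\beta H})}.
\end{align*}
These are the magnetization and the two-point function of the space--time
Ising model on $L_n\times(\RR/\beta\ZZ)$; see \cite{AKN}.

For $\g>0$, denote the limits as $n\to\oo$ by $M^\beta(\rho,\g)$ and
$\el\cdot\er^\beta$. In the ground state, indicated by the superscript $\oo$,
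one first lets $\beta\to\oo$. A further limit $\g\downarrow0$ gives
$M_+^\beta(\rho)$ and $\el\cdot\er_+^\beta$. The existence of these limits is
standard, but we do not rely on it, since the proofs apply equally to upper
limits. The \emph{critical point} is
$$
\rc^\beta:=\inf\{\rho>0:M_+^\beta(\rho)>0\}.
$$
For $x=(u,s)$ and $y=(v,t)$ we write $|x-y|=|u-v|+|s-t|$, where $|u-v|$ is
graph distance, and $|s-t|$ is measured on the circle when $\beta<\oo$.

\begin{theorem}\label{ed_thm}
Let $d\ge1$ and $\beta\in(0,\oo]$.
\begin{enumerate}
\item[(i)] If $0<\rho<\rc^\beta$, there exists $\alpha>0$ such that
$\el\s_x\s_y\er_+^\beta\le2e^{-\alpha|x-y|}$ for all $x$, $y$.
\item[(ii)] If $\rho>\rc^\beta$, then
$\el\s_x\s_y\er_+^\beta\ge M_+^\beta(\rho)^2>0$ for all $x$, $y$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mf_thm}
There exists $c=c(d)>0$ such that, for every $\beta\in(0,\oo]$ with
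$\rc^\beta<\oo$,
\begin{alignat}{2}
M_+^\beta(\rho)&\ge c\left(\frac{\rho-\rc^\beta}{\rho}\right)^{1/2}
\qquad&&\text{for }\rho>\rc^\beta,\label{mf1}\\
M^\beta(\rc^\beta,\g)&\ge c\,(\g/\rc^\beta)^{1/3}
&&\text{for }0<\g\le1.\label{mf2}
\end{alignat}
\end{theorem}

These are Theorems 1.1, 1.2 and 6.5 of \cite{BG}. The bound \eqref{mf1} appears
there as $M_+^\beta\ge c(\rho-\rc^\beta)^{1/2}$, a form which, since
$M_+^\beta\le1$, can hold only for bounded $\rho-\rc^\beta$. It follows from
\eqref{mf1} for $\rho\le2\rc^\beta$. By Lemma \ref{apriori}, the resulting
constant depends on $d$ alone when $\beta\in[1,\oo]$, and carries a factor
$\beta^{1/2}$ when $\beta<1$. The main differential inequality of
\cite{BG,CI} is also recovered, in Remark \ref{rem-abf}.

The idea is as follows. Once time is discretized, the model is classical. Its
truncated two-point function in a field is the mean of a zero-field two-point
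function on a random set $\cS$, whose complement has density $M^2$. The
Simon--Lieb inequality bounds the loss caused by restricting to $\cS$ by a
boundary term, and the mean of that term is at most a derivative of $M^2$. In
a positive field the susceptibility is finite. If the zero-field
susceptibility is infinite, the derivative of $M^2$ must therefore be of order
at least one whenever $M$ is small.

Section \ref{sec-backg} introduces the lattice approximation and states the
differential inequality. The random set is constructed in Section
\ref{sec-two}. In Section \ref{sec-pf} the proof of the inequality is completed
by comparing the two directions of the lattice, and Theorems \ref{ed_thm} and
\ref{mf_thm} are deduced in Section \ref{sec-cons}. Besides the Lie product
formula, we use only the {\sc gks} and {\sc ghs} inequalities and textbook
facts about percolation and the random-cluster model, all stated below.

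\begin{remark}
The closest earlier argument is the classical one of \cite{DCT}. From it we
take the set $\cS$, the two conditionings that relate its boundary to a
derivative of $M^2$, and the edge form of the inequality of Simon and Lieb
\cite{Simon,Lieb}. In \cite{DCT} the boundary term is bounded below by an
infimum over all finite sets, and finite-volume errors have then to be
controlled. Averaging the Simon--Lieb inequality itself, on a torus, avoids
both steps and gives the closed inequality of Theorem \ref{key_thm}.

The use of two copies of the spins is familiar from \cite{Gin}. The random
subgraph of Section \ref{ssec-set} is the trace of a double random current, and
\eqref{flip} is a case of the switching lemma of \cite{GHS,Aiz} expressed in
spins. The link between this trace and the product of two Ising configurations
is known, see \cite{Lis,DLQ}. Derivatives with respect to different couplings
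were compared for discrete random-cluster models in \cite{BGK}. Lemma
\ref{vert_lem} is a result of that kind, with a different proof and a constant
that survives the continuum limit. A route through the classical model was
suggested, but not pursued, in \cite{CI}. The proofs of classical sharpness in
\cite{DRT,EHL} avoid currents, but give the exponent $1$ in place of $\frac12$.
\end{remark}

\section{The classical approximation}\label{sec-backg}

\subsection{Ising model on a finite graph}

Let $(V,E)$ be a finite graph with couplings $J_e\ge0$ and field $h\ge0$. Write
$\s_A=\prod_{x\in A}\s_x$, so that $\s_e=\s_x\s_y$ for $e=xy$. A configuration
$\s\in\{-1,+1\}^V$ has weight
$$
\exp\Bigl\{\sum_{e\in E}J_e\s_e+h\sum_{x\in V}\s_x\Bigr\}.
$$
The total weight is denoted by $Z$, expectation by $\el\cdot\er$, and covariance
by $\el\cdot\,;\cdot\er$. For $S\subseteq V$, let $G_S(x,y)$ be the two-point
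function \emph{in zero field} on the subgraph induced by $S$, taken to be $0$
unless $x,y\in S$. Let $G=G_V$. We put $\tau_{xy}=\tanh J_{xy}$, with
$\tau_{xy}=0$ if $xy\notin E$.

The {\sc gks} inequalities \cite{Gri,KS} state that $\el\s_A\er\ge0$ and
$\el\s_A;\s_B\er\ge0$. Thus $\el\s_A\er$ is non-decreasing in $h$ and in each
$J_e$. The {\sc ghs} inequality \cite{GHS} states that
\begin{equation}\label{ghs}
\el\s_x;\s_y\s_z\er\le\el\s_y\er\el\s_x;\s_z\er+\el\s_z\er\el\s_x;\s_y\er .
\end{equation}
It implies that $\el\s_x;\s_y\er$ is non-increasing in $h$, and in particular
is at most $G(x,y)$.

\subsection{Discrete time}

Let $\beta<\oo$, and let $N\ge3$ be an integer such that
$\eps:=\beta/N\le\frac1{12}$. Let $\Lambda=(V,E)$ be the nearest-neighbour
torus with $V=L_n\times(\eps\ZZ/\beta\ZZ)$, and let $0$ be its origin. Edges in
the time direction are called \emph{vertical}, and the others
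\emph{horizontal}. We take
\begin{equation}\label{couplings}
J_e=\rho\eps\ \ (e\text{ horizontal}),\qquad
e^{-2J_e}=\eps\ \ (e\text{ vertical}),\qquad h=\g\eps .
\end{equation}
The transfer matrix in the time direction is a constant multiple of
$$
\prod_v\bigl(I+\eps\s_v^{(1)}\bigr)\,
\exp\Bigl\{\eps\rho\sum_{uv}\s_u^{(3)}\s_v^{(3)}+\eps\g\sum_v\s_v^{(3)}\Bigr\}
=I-\eps H+O(\eps^2).
$$
By the Lie product formula, the one- and two-point functions on $\Lambda$
converge as $N\to\oo$ to those of Section \ref{sec-intro}. We write
$\Lambda\to\oo$ for the following sequence of limits: $N\to\oo$, then
$\beta\to\oo$ in the case of the ground state, and finally $n\to\oo$.

Quantities with no superscript refer to $\Lambda$. Thus
$$
M=M(\rho,\g):=\el\s_0\er,\qquad
\chi=\chi(\rho,\g):=\frac{\pd M}{\pd\g}=\eps\sum_z\el\s_0;\s_z\er,
$$
and we set $\chi_0=\chi_0(\rho):=\chi(\rho,0)=\eps\sum_zG(0,z)$. By translation
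invariance, $\el\s_x\er=M$ for all $x$. By \eqref{ghs}, $M$ is concave in $\g$,
and
\begin{equation}\label{ghs2}
\g\chi\le M\le\g\chi_0,\qquad \frac{\pd M}{\pd\rho}\le2dM\chi .
\end{equation}

Here is the differential inequality. Let $\beta_1=\min\{\beta,1\}$.

\begin{theorem}\label{main_thm}
For $b\ge1$, there exists $C=C(d,b)$ such that
\begin{equation}\label{main_eq}
1-\frac{\chi}{\chi_0}\le C\Bigl(M^2+\rho M\frac{\pd M}{\pd\rho}\Bigr)
\end{equation}
for every $\Lambda$, whenever $1/(2d)\le\rho\le b/\beta_1$ and $0<\g\le1$.
\end{theorem}

\section{The two-copy expansion}\label{sec-two}

\subsection{The Simon--Lieb inequality}

We include a proof of the version we need. It is valid on any finite graph.

\begin{lemma}\label{sl_lem}
For $S\subseteq V$, $o\in S$ and $z\in V$,
\begin{equation}\label{sl}
G(o,z)\le G_S(o,z)+\sum_{x\in S,\,y\notin S}G_S(o,x)\,\tau_{xy}\,G(y,z).
\end{equation}
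\end{lemma}

\begin{proof}
Fix $S$ and $z$, and write the right side as
$$
\Phi(o)=\sum_{x\in S}G_S(o,x)f(x),\qquad
f(x)=1\{x=z\}+\sum_{y\notin S}\tau_{xy}G(y,z).
$$
We use induction on the number of edges, for all $o\in S$ at once. The claim is
trivial if $o$ is isolated. Otherwise choose an edge $ow$, let
$\tau=\tau_{ow}$, and use primes for the graph without this edge. Since
$e^{J_{ow}\s_o\s_w}$ is proportional to $1+\tau\s_o\s_w$,
\begin{equation}\label{rec}
G(o,z)=\frac{G'(o,z)+\tau G'(w,z)}{1+\tau G'(o,w)}.
\end{equation}
If $w\in S$, the same identity holds for $G_S(o,x)$. By {\sc gks} we have
$f\ge f'$ and $G'_S\le G'$, so that, by the induction hypothesis,
$$
\Phi(o)\ge\frac{\Phi'(o)+\tau\Phi'(w)}{1+\tau G'(o,w)}\ge G(o,z).
$$
If $w\notin S$, then $G_S=G'_S$, $f\ge f'$, and $f(o)\ge f'(o)+\tau G'(w,z)$.
Hence $\Phi(o)\ge\Phi'(o)+\tau G'(w,z)$, which is at least $G(o,z)$ by the
induction hypothesis and \eqref{rec}.
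\end{proof}

\subsection{A random set}\label{ssec-set}

We return to $\Lambda$. Add a \emph{ghost-vertex} $\Gamma$ with spin $+1$, and
join it to each $x\in V$ by a \emph{ghost-edge} with coupling $h$. Let
$\overline E$ be the enlarged edge-set.

\begin{lemma}\label{set_lem}
There exists a random subset $\cS$ of $V$ with the following properties.
\begin{enumerate}
\item[(a)] $\PP(0\notin\cS)=M^2$.
\item[(b)] $\EE\,G_\cS(0,z)=\el\s_0;\s_z\er$ for $z\in V$.
\item[(c)] Let $Q(x,y)=\EE\bigl(G_\cS(0,x)1\{y\notin\cS\}\bigr)$. For
$e=xy\in E$,
$$
Q(x,y)+Q(y,x)\le M\el\s_0;\s_e\er .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Take two independent copies $\s$, $\s'$ of the model. For $e\in\overline E$ and
$\eta\subseteq\overline E$, let
$$
w_e=e^{J_e(\s_e+\s'_e)}-1,\qquad
[F]_\eta=\frac1{Z^2}\sum_{\s,\s'}F(\s,\s')\prod_{e\in\eta}w_e .
$$
The joint weight of $(\s,\s')$ is $\prod_e(1+w_e)$, and therefore
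$\sum_\eta[F]_\eta$ is the mean of $F$. Each $w_e$ is a power series in the
spins with non-negative coefficients, whence $[\s_A]_\eta\ge0$ for all $A$. In
particular, $\PP(\eta):=[1]_\eta$ is a probability measure. We write $\lra$ for
connection in $\eta$, and define
$$
\cS:=\{x\in V:x\nlra\Gamma\}.
$$

The product $\prod_{e\in\eta}w_e$ is unchanged if $\s$, or $\s'$, is flipped on
a cluster of $\eta$ not containing $\Gamma$. Also, $w_e=0$ unless
$\s_e=\s'_e$, so that $\s=\s'$ on the cluster of $\Gamma$ whenever the product
is non-zero. It follows that, for any function $F$ of $\s$ alone,
\begin{equation}\label{flip}
[F\s_y\s'_y]_\eta=[F]_\eta\,1\{y\lra\Gamma\}.
\end{equation}
Taking $y=0$ and $F=1$, and summing over $\eta$, we obtain (a). Taking $y=0$
and $F=\s_0\s_A$, we obtain
\begin{equation}\label{trunc}
\el\s_0;\s_A\er=\sum_\eta[\s_0\s_A-\s_0'\s_A]_\eta
=\sum_{\eta:\,0\nlra\Gamma}[\s_0\s_A]_\eta .
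\end{equation}

Let $0\in S\subseteq V$. On the event $\{\cS=S\}$, no edge of $\eta$ leaves
$S$, while the edges inside $S$ are unrestricted. Summation over the latter
restores two independent zero-field Ising models on $S$, which do not interact
with the remaining spins. Therefore,
\begin{equation}\label{resum}
\sum_{\eta:\,\cS=S}[\s_0\s_x]_\eta=\PP(\cS=S)\,G_S(0,x),
\end{equation}
both sides being $0$ if $x\notin S$. Summing over $S$ and using \eqref{trunc}
gives (b).

Let $\cC$ be the cluster of $0$ in $\eta$, and let $\cE_{xy}$ be the event that
$\cC$ contains $x$ but neither $y$ nor $\Gamma$. If $\cC$ contains neither $x$
nor $\Gamma$, a flip of $\s$ on $\cC$ shows that $[\s_0\s_x]_\eta=0$. By
\eqref{resum} and \eqref{flip},
$$
Q(x,y)=\sum_{\eta:\,0\nlra\Gamma,\ y\lra\Gamma}[\s_0\s_x]_\eta
=\sum_{\eta\in\cE_{xy}}[\s_0\s_x\s_y\s'_y]_\eta .
$$
Split the last sum according to the value $D$ of $\cC$. On $\{\cC=D\}$, the
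edges of $\overline E$ not meeting $D$ are unrestricted, and summation over
them restores two independent Ising models on $V\setminus D$ with field $h$.
The factor $\s'_y$ may thus be replaced by its mean in this smaller model,
which is at most $M$ by {\sc gks}. Since the terms $[\s_0\s_x\s_y]_\eta$ are
non-negative,
$$
Q(x,y)\le M\sum_{\eta\in\cE_{xy}}[\s_0\s_x\s_y]_\eta .
$$
The events $\cE_{xy}$ and $\cE_{yx}$ are disjoint and are contained in
$\{0\nlra\Gamma\}$, so (c) follows from \eqref{trunc}.
\end{proof}

\begin{theorem}\label{key_thm}
We have
\begin{equation}\label{key}
1-\frac{\chi}{\chi_0}\le M^2+M\sum_{e\in E}\tau_e\el\s_0;\s_e\er .
\end{equation}
\end{theorem}

\begin{proof}
Take $o=0$ in \eqref{sl}, multiply by $\eps$, and sum over $z$. By translation
invariance, for every $S\subseteq V$,
\begin{equation}\label{sl_sum}
\chi_0\,1\{0\in S\}\le\eps\sum_zG_S(0,z)
+\chi_0\sum_{x,y}\tau_{xy}G_S(0,x)1\{y\notin S\}.
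\end{equation}
Now set $S=\cS$ and take expectations. By Lemma \ref{set_lem},
$$
\chi_0(1-M^2)\le\chi+\chi_0M\sum_{e\in E}\tau_e\el\s_0;\s_e\er . \qedhere
$$
\end{proof}

\begin{remark}\label{rem-abf}
The values of the couplings have played no role in this section. For general
$\delta$, one takes $J_e=\lambda\eps$ horizontally and $e^{-2J_e}=\delta\eps$
vertically. Since $\tau_e\le\min\{J_e,1\}$, the sum in \eqref{key} is then at
most $\lambda\,\pd M/\pd\lambda-2\delta\,\pd M/\pd\delta$. On multiplying
\eqref{key} by $M$ and using $M\le\g\chi_0$, we find that
$$
M\le\g\chi+M^3+\lambda M^2\frac{\pd M}{\pd\lambda}
-2\delta M^2\frac{\pd M}{\pd\delta}.
$$
The Lie product formula converges locally uniformly in complex parameters, so
the derivatives converge as $N\to\oo$. This proves \cite[Thm 2.2]{BG}, with
$\lambda$ in place of the $2\lambda$ appearing there.
\end{remark}

\section{Proof of Theorem \ref{main_thm}}\label{sec-pf}

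The horizontal edges contribute at most $\rho\,\pd M/\pd\rho$ to the sum in
\eqref{key}, because $\tau_e\le\rho\eps$. Theorem \ref{main_thm} is therefore a
consequence of the next lemma. In this section, $c$ and $C$ denote positive
constants that depend on $d$ and $b$ only.

\begin{lemma}\label{vert_lem}
Under the hypotheses of Theorem \ref{main_thm},
$$
\sum_{e\text{ vertical}}\el\s_0;\s_e\er
\le C\Bigl(M+\rho\frac{\pd M}{\pd\rho}\Bigr).
$$
\end{lemma}

We use the random-cluster measure $\phi$ on $\{0,1\}^{\overline E}$ with $q=2$
and $p_e=1-e^{-2J_e}$. The following facts may be found in
\cite[Chaps 1--3]{Grim}.
\begin{enumerate}
\item[(i)] $M=\phi(\cA)$, where $\cA$ is the event that an open path joins $0$
to $\Gamma$. Moreover,
$\el\s_0;\s_e\er=\pd M/\pd J_e=(2/p_e)\cov(1_\cA,\omega_e)$. When $\g=0$,
$G(0,z)$ is the probability that an open path joins $0$ to $z$.
\item[(ii)] Conditioning an edge to be open or closed amounts to contracting or
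deleting it. The measure $\phi$ and all such conditional measures satisfy the
{\sc fkg} inequality (increasing functions have non-negative covariance), and
they are stochastically increasing in the states conditioned on.
\item[(iii)] Given all other edges, $e$ is open with probability between
$\tanh J_e$ and $p_e$. In particular, a vertical edge is closed with
conditional probability between $\eps$ and $2\eps$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{vert_lem}]
Call an edge \emph{lateral} if it is horizontal or a ghost-edge. By (i),
\eqref{ghs2}, and the inequality $p_f\le2J_f$,
\begin{equation}\label{lateral}
\sum_{f\text{ lateral}}\cov(1_\cA,\omega_f)
\le\rho\frac{\pd M}{\pd\rho}+\g\chi\le\rho\frac{\pd M}{\pd\rho}+M .
\end{equation}

To each vertical edge $e$ we shall attach, in a translation-covariant way, a
set $R=R_e$ of at most $2\beta_1/\eps$ vertices that contains the endpoints of
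$e$. Let $X$ be the number of open lateral edges meeting $R$. Let $M^-$ be the
magnetization at $0$ after $R$ is deleted, with $M^-=0$ if $0\in R$. By (ii),
$\phi(\cA\mid\omega_e=0)\ge M^-$, and so, by (i) and (iii),
\begin{equation}\label{one_edge}
\el\s_0;\s_e\er=\frac{2\phi(\omega_e=0)}{1-\eps}
\bigl(M-\phi(\cA\mid\omega_e=0)\bigr)\le5\eps(M-M^-).
\end{equation}
We claim that the sets $R$ can be chosen in such a way that
\begin{equation}\label{claim}
M-M^-\le C\cov(1_\cA,X)\qquad\text{if }0\notin R .
\end{equation}
Each vertex lies in $R_e$ for at most $2/\eps$ edges $e$, and each lateral edge
meets $R_e$ for at most $4/\eps$. Hence \eqref{one_edge} and \eqref{claim} give
$$
\sum_{e\text{ vertical}}\el\s_0;\s_e\er
\le10M+20C\sum_{f\text{ lateral}}\cov(1_\cA,\omega_f),
$$
and the lemma follows by \eqref{lateral}.

It remains to prove \eqref{claim}. By (iii), whatever the states of the vertical
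edges, the conditional probability that $X=0$ is at least
\begin{equation}\label{X0}
\exp\{-2\eps|R|(2d\rho+\g)\}\ge\exp\{-4(2db+1)\}.
\end{equation}

Suppose first that $\beta\le1$, and let $R$ be the whole vertical cycle through
$e$. When $X=0$ this cycle is isolated, so $\phi(\cA\mid X=0)=M^-$. The function
$X+1\{X=0\}$ is increasing. By {\sc fkg},
$$
\cov(1_\cA,X)\ge-\cov(1_\cA,1\{X=0\})=\phi(X=0)(M-M^-),
$$
and \eqref{claim} follows from \eqref{X0}.

Suppose now that $\beta>1$. Let $k=\lfloor1/(6\eps)\rfloor$, so that
$\frac1{12}\le k\eps\le\frac16$ and $5k<N$. If $(v,t)$ is the lower endpoint of
$e$ and $w=v+(1,0,\dots,0)$, let $R$ be the ladder
$$
R=\{v,w\}\times\{t,t+\eps,\dots,t+(5k-1)\eps\}.
$$
Divide its levels into five consecutive groups $I_1,\dots,I_5$ of $k$ levels
each. Let $\pi$ be the configuration on the vertical edges inside $R$. Call
$\pi$ \emph{staggered} if exactly two of these edges are closed, one on the side
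of $v$ with lower endpoint in $I_2$, and one on the side of $w$ with lower
endpoint in $I_4$. Let $\cB$ be the event that each of $I_1$, $I_3$, $I_5$
contains an open rung of the ladder. By (iii), and since $\rho\ge1/(2d)$,
\begin{equation}\label{probs}
\begin{aligned}
\phi(\pi\text{ is staggered})&\ge k^2\eps^2(1-2\eps)^{10k}\ge c,\\
\phi(\cB\mid\pi)&\ge\bigl(1-(1-\tanh\rho\eps)^k\bigr)^3\ge c.
\end{aligned}
\end{equation}

Let $\pi$ be staggered, so that it cuts the sides of the ladder into four
paths. If $X=0$, each path has no field and is attached to the rest of the
graph by a single edge. Such pendant pieces have no effect on the rest, whence
$\phi(\cA\mid\pi,\,X=0)=M^-$. If $\cB$ occurs, the rungs join the four paths
together. Thus $\phi(\cA\mid\pi,\cB)=M^+$, where $M^+\ge M$ is the
magnetization at $0$ after $R$ is contracted to one vertex. By (ii),
$M_\pi:=\phi(\cA\mid\pi)$ lies between $M^-$ and $M^+$.

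The function $X-1_\cB+1\{X=0\}$ is increasing, since the opening of one edge
cannot both create $\cB$ and destroy $\{X=0\}$. By {\sc fkg}, \eqref{X0} and
\eqref{probs},
\begin{align*}
\cov(1_\cA,X\mid\pi)
&\ge\phi(\cB\mid\pi)(M^+-M_\pi)+\phi(X=0\mid\pi)(M_\pi-M^-)\\
&\ge c(M-M^-)
\end{align*}
for staggered $\pi$. For all other $\pi$, the left side is non-negative.
Finally, the conditional means of $1_\cA$ and $X$ are increasing in $\pi$, and
so have non-negative covariance. Therefore $\cov(1_\cA,X)$ is at least the mean
of $\cov(1_\cA,X\mid\pi)$, and \eqref{claim} follows from \eqref{probs}.
\end{proof}

\section{Consequences of the inequality}\label{sec-cons}

Fix $\beta\in(0,\oo]$, and define
$$
\rs=\rs^\beta:=\inf\Bigl\{\rho>0:\limsup_{\Lambda\to\oo}\chi_0(\rho)=\oo\Bigr\},
$$
where the upper limits are taken in the order given in Section \ref{sec-backg}.
By {\sc gks}, $\chi_0$ is non-decreasing in $\rho$. We begin with two routine
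bounds. The second serves only to make the constant of Theorem \ref{mf_thm}
independent of $\beta$.

\begin{lemma}\label{apriori}
We have $\rs\ge1/(2d)$. There exists $b=b(d)\ge1$ such that
$2\rs\le b/\beta_1$ whenever $\rs<\oo$.
\end{lemma}

\begin{proof}
Let $S$ be the vertical cycle through $0$. Its edges have
$\tau=(1-\eps)/(1+\eps)$, so $\eps\sum_zG_S(0,z)\le\eps(1+\tau)/(1-\tau)=1$. By
\eqref{sl_sum}, $\chi_0\le1+2d\rho\chi_0$, and the first claim follows.

Let $d\ge2$ and $\g=0$, and consider a time-slab of thickness $a\beta_1$, where
$0<a<1$. Call a site of $L_n$ good if all its vertical edges in the slab are
open, and a bond of $L_n$ good if at least one of its copies in the slab is
open. By (iii), as $\eps\to0$, these dominate independent site--bond
percolation with densities $e^{-2a}$ and $1-e^{-a\rho\beta_1}$. On $\ZZ^d$ this
process percolates if both densities are close to $1$, that is, if $a$ is small
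and then $\rho\beta_1$ is large. In that case $\chi_0\to\oo$, by (i).

Let $d=1$. If $\beta<\oo$, the edges between two neighbouring vertical cycles
are all closed with conditional probability at least $e^{-2\rho\beta}$, and so
$\rs=\oo$. This leaves the single value $\beta=\oo$, for which there is nothing
to prove.
\end{proof}

\begin{theorem}\label{sub_thm}
If $0<\rho<\rs$, then $M_+^\beta(\rho)=0$, and there exists $\alpha>0$ such
that $\el\s_0\s_z\er_+^\beta\le2e^{-\alpha|z|}$ for all $z$.
\end{theorem}

\begin{proof}
Choose $\kappa<\oo$ such that $\chi_0\le\kappa$ eventually as $\Lambda\to\oo$.
Then $M\le\kappa\g$ by \eqref{ghs2}, and hence $M_+^\beta(\rho)=0$.

Let $T=4(d\rho+1)\kappa$ and $|z|>T$. Apply \eqref{sl} with $S=\{x:|x|\le r\}$,
bound $G_S(0,x)$ by $G(0,x)$, and integrate over $r\in[0,T]$. An edge $xy$
leaves $S$ for a set of $r$ of measure at most $|x-y|$, and
$\sum_y\tau_{xy}|x-y|\le(2d\rho+2)\eps$. Therefore,
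$$
G(0,z)\le\frac{(2d\rho+2)\chi_0}{T}\max_{|y|\le T+1}G(y,z)
\le\frac12\max_{|y|\le T+1}G(y,z).
$$
By iteration and translation invariance, $G(0,z)\le2e^{-\alpha|z|}$ for all
$z$, with $\alpha=(\log2)/(T+1)$. By {\sc ghs},
$$
\el\s_0\s_z\er\le G(0,z)+M^2\le2e^{-\alpha|z|}+\kappa^2\g^2 .
$$
Let $\Lambda\to\oo$, and then $\g\downarrow0$.
\end{proof}

\begin{theorem}\label{super_thm}
If $\rs<\oo$, then \eqref{mf1} and \eqref{mf2} hold with $\rs$ in place of
$\rc^\beta$.
\end{theorem}

\begin{proof}
By Lemma \ref{apriori}, Theorem \ref{main_thm} applies throughout $[\rs,2\rs]$,
with a constant $C$ that depends on $d$ only. Let $\rs<\rho_1<\rho\le2\rs$ and
$0<\g\le1$. Since $\chi\le1/\g$ and $\chi_0$ is non-decreasing,
\begin{equation}\label{final}
1-\frac1{\g\chi_0(\rho_1)}\le
C\Bigl(M(r,\g)^2+\frac r2\,\frac{\pd}{\pd r}M(r,\g)^2\Bigr),
\qquad \rho_1\le r\le2\rs .
\end{equation}
Integrate with respect to $dr/r$ over $[\rho_1,\rho]$. As $M$ is non-decreasing
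in $r$,
$$
\Bigl(1-\frac1{\g\chi_0(\rho_1)}\Bigr)\log\frac\rho{\rho_1}\le2CM(\rho,\g)^2 .
$$
Take the upper limit as $\Lambda\to\oo$, which removes the term containing
$\chi_0$. Then let $\g\downarrow0$ and $\rho_1\downarrow\rs$, to obtain
$$
2CM_+^\beta(\rho)^2\ge\log\frac{\rho}{\rs}\ge\frac{\rho-\rs}{\rho},
\qquad \rs<\rho\le2\rs .
$$
For $\rho>2\rs$, we have $4CM_+^\beta(\rho)^2\ge1$ by monotonicity. This proves
\eqref{mf1}.

By \eqref{ghs2}, $\pd M/\pd\rho\le2dM^2/\g$. Insert this bound into
\eqref{final} with $r=\rho_1$, and take the upper limit as $\Lambda\to\oo$. We
find that $m=M^\beta(\rho_1,\g)$ satisfies
$$
1\le C\bigl(m^2+4d\rs m^3/\g\bigr).
$$
The same bound shows that $M^\beta(\cdot,\g)$ is continuous, so we may let
$\rho_1\downarrow\rs$. At $\rs$, therefore, either $m^2\ge1/(2C)$ or
$m^3\ge\g/(8dC\rs)$. Since $\g/\rs\le2d$, each of these implies \eqref{mf2}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ed_thm} and \ref{mf_thm}]
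By Theorems \ref{sub_thm} and \ref{super_thm}, $M_+^\beta(\rho)$ is zero for
$\rho<\rs^\beta$ and positive for $\rho>\rs^\beta$. Hence
$\rc^\beta=\rs^\beta$, and Theorem \ref{ed_thm}(i) and Theorem \ref{mf_thm}
follow. Theorem \ref{ed_thm}(ii) is the limit of the {\sc gks} inequality
$\el\s_x\s_y\er\ge M^2$.
\end{proof}

\end{document}
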